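# The open quantum baker map at the end of the Thue–Morse route

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fourier-quantised baker map of dimension $N$ with a sharp window at the Thue–Morse threshold, where the classical entropy becomes positive. We prove that the modulus of the leading resonance lies within $O(1/\log N)$ of one constant, the same on both sides of the threshold. The jump seen there numerically therefore vanishes as $N\to\infty$. The constant is the larger of $2^{-1/2}$ and the spectral radius of an $N$-independent diffraction operator, whose reported numerical value is about $0.61$. We also prove that the resonances fill the circle $|\lambda|=2^{-1/2}$. Every disc of radius $\ell\gg\log\log N/\log N$ centred on it contains at least $c\,\ell\log N$ of them, while their total number above any fixed modulus is at most a power of $\log N$. Both results follow from a trace formula that contains $\log_2\log_2N-O(1)$ steps of the cascade.

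## 1. Introduction

The long-lived resonances of an open chaotic map are controlled by its trapped set. The topological pressure bounds their moduli [4], the dimension bounds their number [5], and an isolated hyperbolic orbit generates explicit families of them [6]. For baker maps, sharper results are known with smooth cutoffs [7, 8] and in the Walsh quantisation [9]. The proofs for smooth maps need the boundary of the opening to stay away from the trapped set. They do not cover a sharp edge that touches it, where diffraction is not a small correction.

That situation arises at the transition to chaos. As a symmetric window widens, the doubling map acquires cycles of periods $2,4,8,\dots$, and its entropy becomes positive at the Thue–Morse threshold $w_c$ [10–12]. Ermann [1] followed this route numerically up to $N=2^{25}$, building on the single-orbit multiplets of [2]. He resolved four steps of the cascade, and found that the leading resonance $\lambda_0$ jumps at $w_c$ and already exceeds $2^{-1/2}$ a few sites below it. The data did not decide whether the jump or this excess survives as $N\to\infty$. He suggested that the jump decays as $1/\log_2N$, provided the excess vanishes and $|\lambda_0|$ keeps following the entropy. Ermann and Carlo [3] observed similar jumps on other routes.

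Here we treat the threshold analytically. Theorem 1 shows, without either assumption, that the jump is $O(1/\log N)$. It also shows that the excess can persist only if the fixed operator $\mathcal D$ introduced in [1] has an eigenvalue outside the circle $|\lambda|=2^{-1/2}$. Theorem 2 shows that the resonances accumulate at every point of this circle. The main observation is that an orbit needs a time of order $\log N$ to come back close to an edge, and that each passage costs only a constant factor in the maximum norm.

Several tools are borrowed. The periodic-orbit sum for the closed map and its boundary corrections are due to [13, 14], and our use of smooth cutoffs and determinants follows the strategy of [7]. The low-rank expansion in appendix C is that of the fast multipole method [15]. Lower bounds on resonances from trace formulae go back to [16]. Theorem 2 is an analogue of Jentzsch's theorem on the zeros of partial sums [17], and a quantum counterpart of the singular circle of the zeta function at the end of period doubling [18].

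Section 2 fixes the notation and section 3 gives the classical input. The theorems are stated and proved in section 4 and discussed in section 5. Three estimates are proved in the appendices.

## 2. Model

Let $N$ be even and $n=\log_2N$. The sites are $x=\frac12,\dots,N-\frac12$, at positions $q=x/N$. We write $\sigma q=2q\bmod1$ for the doubling map, $\epsilon(q)=\lfloor2q\rfloor$ for the symbol of $q$, and $\|q\|$ for its distance to the integers.

The open map is $\mathcal U=U\Pi_W$. Here $U=G_N^\dagger\,\mathrm{diag}(G_{N/2},G_{N/2})$ is the baker map built from antiperiodic Fourier transforms [19], and $\Pi_W$ projects on the sites of an interval $W$. The resonances are the eigenvalues of $\mathcal U$, counted with algebraic multiplicity.

Put $e_\mu(q)=e^{2\pi i\mu q}$ for $\mu\in\mathbb Z+\frac12$. Through the values at the sites we identify $\mathbb C^N$ with the span of the $e_\mu$, $|\mu|<N/2$, in $L^2(0,1)$, and we extend $\mathcal U$ by zero. Then $\|\psi\|_2\le\|\psi\|_\infty$, where the last norm is the maximum over the sites. With $\epsilon=0$ for $\mu>0$ and $\epsilon=1$ for $\mu<0$,

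$$\langle e_\mu,\mathcal U\psi\rangle=\frac{\sqrt2}{N}\sum_{q\in W,\ \epsilon(q)=\epsilon}e^{-2\pi i\mu(2q-\epsilon)}\psi(q).\tag{1}$$

Summing over $\mu$ gives the kernel

$$U(x,y)=\frac{c_{\epsilon(y/N)}(x)}{N\sin[\pi(x-2y)/N]},\qquad|c_\epsilon(x)|=1.\tag{2}$$

The threshold window is $W_c=[h_c,1-h_c]$, with $h_c=\frac14\prod_{j\ge1}(1-2^{-2^j})=0.17509\ldots$. Replacing the sum in (1) by an integral over $W_c$ defines a contraction on $L^2(0,1)$:

$$\langle e_\mu,\mathcal Df\rangle=\sqrt2\int_{q\in W_c,\ \epsilon(q)=\epsilon}e^{-2\pi i\mu(2q-\epsilon)}f(q)\,dq.\tag{3}$$

Up to the signs of the basis vectors, this is the operator of [1, appendix C]. We denote its spectral radius by $r_{\mathcal D}$. The Sobolev space $H^s$ has norm $(\sum_\mu|\mu|^{2s}|\langle e_\mu,f\rangle|^2)^{1/2}$, written $\|f\|_\pm$ for $s=\pm\frac14$.

Fix $0<\kappa\le\frac12$. We call $W$ *critical* if each of its ends is within $N^{-\kappa}$ of the corresponding end of $W_c$. This includes all windows a bounded number of sites above or below the threshold, symmetric or not. Every statement below holds for large $N$, uniformly over critical windows.

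The proofs use the parameters

$$\gamma=\kappa/28,\qquad K=N^\alpha,\qquad\delta=K^{-1/2},$$

where $0<\alpha\le\gamma/20$ is fixed in section 4.5. We let $T=2^\nu$ be the largest power of two with $2^{-3T-3}\ge4\delta$, so that $\alpha n/13\le T\le\alpha n/6$. Positive constants $c,C$ may depend on $\kappa$ and $\alpha$ and may change from line to line.

## 3. Classical results

### 3.1 The cascade

Put $T_j=2^j$, $h_1=\frac13$ and $h_{j+1}=h_j(2^{T_j}-1)/(2^{T_j}+1)$. The orbit $\mathcal O_j$ of $h_j$ is the Thue–Morse cycle of period $T_j$, and its distance to the integers is $h_j$ [10–12]. The recursion gives $2^{T_j/2}h_j\equiv-h_j\bmod 1$. With $\theta=2^{-T_j}$ it also gives $h_c/h_j=(1-\theta)^2\prod_{i\ge1}(1-\theta^{2^i})$. Hence

$$1-2\theta+\theta^3\le h_c/h_j\le1-\theta,\qquad h_\nu-h_c>4\delta.\tag{4}$$

The action phase of $\mathcal O_j$ is [2]

$$\omega_j=\exp\Big(2\pi iN\sum_{q\in\mathcal O_j,\ q>1/2}q\Big).$$

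It is a root of unity whose order divides $2^{T_j}-1$, and is therefore *odd*.

### 3.2 Orbits in a slightly wider window

Call an orbit segment *admissible* if it lies in $W^+=[h_c-4\delta,1-h_c+4\delta]$, and let $J_j=\{q:\|q\|\le h_j\}$. The next lemma is the usual period-doubling renormalisation, in the quantitative form that we need.

**Lemma 1.** *Let $1\le j\le\nu$.*

*(a) An admissible segment that visits $J_j$ is in $J_j$ again after every multiple of $T_j$ steps. After a visit to the interior of $J_j$, it is in the interior at exactly these times.*

*(b) Starting at a visit to $J_j$, the first $T_j-1$ symbols are those of $h_j$ or of $-h_j$. If $j<\nu$, the agreement continues until the first visit to $J_{j+1}$ or the end of the segment, except possibly for the last symbol.*

*(c) The admissible cycles whose period is not a multiple of $T$ are $\mathcal O_1,\dots,\mathcal O_{\nu-1}$.*

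*(d) Admissible segments of length $t$ have at most $2(4t+4)^\nu4^{t/T}$ different words. None contains $000$ or $111$.*

*Proof.* By symmetry take $q=h_j-v\in W^+$ with $v\ge0$. By (4) and $h_j>\frac16$, we have $v<2\theta h_j$. Moreover

$$\sigma^{T_j}q\equiv h_j-v/\theta,\qquad\sigma^{T_j/2}q\equiv-(h_j+v/\sqrt\theta).$$

The first point is in $J_j$, and in its interior if $v>0$. The second is not in the interior, since $h_j+v/\sqrt\theta<2h_j\le1-h_j$. Induction on $j$ proves (a).

For $i<T_j$ we have $2^iv<h_j\le\|2^ih_j\|$, so $q$ and $h_j$ share $T_j-1$ symbols. If $h_j-v/\theta>0$, they share the next symbol too, and the orbit returns with the same sign. Otherwise, if $q>h_{j+1}$, then $v<2\theta h_j/(1+\theta)$ and the return point lies in $J_{j+1}$. This proves (b).

For (c), let $q$ be the minimum of $\|\cdot\|$ on the cycle. If $q<h_\nu$, the period is a multiple of $T$ by (a). If $h_{j+1}<q<h_j$ with $j<\nu$, then $|h_j-v/\theta|<q$, which contradicts minimality. If $q>\frac13$, then $\|2q\|<q$. Thus $q$ is one of the $h_j$.

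For (d), cut the word at the first visits to $J_1,\dots,J_\nu$, in at most $(t+1)^\nu$ ways. The initial piece has at most one symbol. By (b), there are four choices for each of the next $\nu-1$ pieces, and four for each later block of at most $T$ symbols. Finally $W^+\subset(\frac18,\frac78)$, which excludes $000$ and $111$. ∎

## 4. Quantum results

### 4.1 The spectrum at the threshold

**Theorem 1.** *Let $r_*=\max(2^{-1/2},r_{\mathcal D})$. For every critical window,*

$$r_*-\frac{C\ln n}{n^2}\le|\lambda_0|\le r_*+\frac Cn.\tag{5}$$

*Every resonance with $|\lambda|\ge2^{-1/2}+C/n$ is within $N^{-c}$ of an eigenvalue of $\mathcal D$. Each eigenvalue of $\mathcal D$ of modulus greater than $2^{-1/2}$ has as many resonances within $N^{-c}$ as its algebraic multiplicity.*

The jump $J$ of [1] at $q_c=1/2$ is a difference of two averages of $|\lambda_0|$ over critical windows. Therefore

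$$|J|\le C/\log_2N.$$

**Theorem 2.** *For every critical window and $C\ln n/n\le\ell\le1$, each disc of radius $\ell$ centred on the circle $|\lambda|=2^{-1/2}$ contains at least $c\,\ell n$ resonances. For each fixed $r>0$, at most $C_rn^C$ resonances have modulus at least $r$.*

### 4.2 Separating the discontinuity

Choose an even function $0\le\chi\le1$ of Gevrey class 2, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\chi_K$ multiply $e_\mu$ by $\chi(\mu/K)$, and let $\chi'_K$ multiply it by $\chi((N/2-|\mu|)/K)$. We split the two operators as

$$\mathcal U=A+S,\quad S=(\chi_K+\chi'_K)\,\mathcal U,\qquad\mathcal D=\mathcal A+\mathcal S,\quad\mathcal S=\chi_K\mathcal D.$$

The parts $S$ and $\mathcal S$ have rank $O(K)$ and carry the long tails of the kernel. The map $A$ keeps the sharp window. We write $R_X=(\lambda-X)^{-1}$.

**Lemma 2** (appendix A).

*(a) For every $M$, the trace norm of $\mathcal A^5$ is $O(K^{-M})$. For $|\lambda|\ge\frac14$, the resolvent $R_{\mathcal A}$ is uniformly bounded on $L^2$ and on $H^{-1/4}$.*

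*(b) $\mathcal D^5$ is of trace class. For $\frac12\le|\lambda|\le2$, the norm of $R_{\mathcal D}$ on either space is at most $C\operatorname{dist}(\lambda,\operatorname{spec}\mathcal D)^{-C}$.*

*(c) $\mathcal U-\mathcal D$ and $A-\mathcal A$ have norm $O(N^{-\gamma})$ from $L^2$ to $H^{-1/4}$. For the frequencies retained by $\chi_K+\chi_K'$ we have $\|\mathcal U^*e_\mu\|_+\le CK$. Hence $\|S\psi\|_\infty\le CK^2\|\psi\|_-$.*

**Lemma 3** (appendix B). *There is a constant $C_1$ such that, for all $t\ge0$,*

$$\|A^t\|_{\infty\to\infty}\le e^{C(\ln n)^2}\,2^{-t/2}\,e^{C_1t/n}.\tag{6}$$

*If $t\le n^2$ and $T\nmid t$, then*

$$2^{t/2}\operatorname{Tr}A^t=\frac{a_t}{1-2^{-t}}+O(e^{-N^c}),\qquad a_t=\sum_{j<\nu,\ T_j\mid t}T_j\,\omega_j^{t/T_j}.\tag{7}$$

**Lemma 4** (appendix C). *On every fixed disc, $F(z)=\det(1-\sqrt2\,z\,\mathcal U)$ satisfies $\ln|F(z)|\le n^C$ for large $N$.*

Lemma 4 and Jensen's formula give the upper bound in theorem 2.

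### 4.3 A trace formula

We use the variable $z=1/(\sqrt2\lambda)$, which sends the circle $|\lambda|=2^{-1/2}$ to the unit circle. Put $b_t=2^{t/2}\operatorname{Tr}\mathcal U^t$ and

$$Z(z)=\sum_{t\ge1}b_tz^t=\sum_{F(v)=0}\frac z{v-z},\qquad Z_{\rm cyc}(z)=\sum_{t\ge1}a_tz^t=\sum_{j<\nu}\ \sum_{\omega_jv^{T_j}=1}\frac z{v-z}.$$

Let $Z_{\mathcal D}$ be the finite sum of the terms $z/(v-z)$ with $v=1/(\sqrt2d)$, where $d$ runs over the eigenvalues of $\mathcal D$ with $|d|>\frac14$.

Lemma 4 and Landau's estimate for logarithmic derivatives [20, section 3.9, lemma α] give

$$Z(z)=\sum_{F(v)=0,\ |v|\le4}\frac z{v-z}+O(n^C),\qquad|z|\le2.\tag{8}$$

The sum has $O(n^C)$ terms. Cauchy's estimate for the remainder then yields

$$|b_t|\le n^C\max\big(\sqrt2\,|\lambda_0|,\tfrac12\big)^t.\tag{9}$$

Set $C_0=C_1+2$. Let $\Omega$ consist of the points with $\frac12\le|z|\le1-C_0/n$ at distance at least $N^{-c_0}$ from the poles of $Z_{\mathcal D}$. By lemma 2(b) we can choose $c_0>0$ so that $\|R_{\mathcal D}\|\le N^{\gamma/10}$ for $z\in\Omega$, on both $L^2$ and $H^{-1/4}$.

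**Proposition 1.** *$F$ has no zeros in $\Omega$, and there*

$$Z(z)=Z_{\rm cyc}(z)+Z_{\mathcal D}(z)+E(z)+\Xi(z^T)+O(N^{-\gamma/3}).\tag{10}$$

*Here $E$ is holomorphic and $O(K)$ for $|z|\le\frac32$, and $\Xi(z^T)$ is holomorphic for $|z|\le1-C_0/n$.*

*Proof.* For $z\in\Omega$, equation (6) gives $\|R_A\|_{\infty\to\infty}\le N^{o(1)}$. If $(\lambda-\mathcal U)\psi=f$ in $\mathbb C^N$, then

$$\psi=R_A(f+S\psi)=R_{\mathcal D}\big(f+(\mathcal U-\mathcal D)\psi\big).$$

By lemma 2(c),

$$\|\psi\|_\infty\le N^{o(1)}\big(\|f\|_\infty+K^2\|\psi\|_-\big),\qquad\|\psi\|_-\le CN^{\gamma/10}\big(\|f\|_\infty+N^{-\gamma}\|\psi\|_\infty\big).$$

Since $K^2\le N^{\gamma/10}$, these inequalities imply $\|\psi\|_\infty\le N^{\gamma/4}\|f\|_\infty$. So $R_{\mathcal U}$ exists and has maximum norm at most $N^{\gamma/4}$.

Next let $X=R_AR_{\mathcal U}$ and $X_0=R_{\mathcal A}R_{\mathcal D}$. On $\mathbb C^N$,

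$$X-X_0=R_{\mathcal A}(A-\mathcal A)R_AR_{\mathcal U}+R_{\mathcal A}R_{\mathcal D}(\mathcal U-\mathcal D)R_{\mathcal U}.$$

Hence $\|(X-X_0)e_\mu\|_-\le CN^{-\gamma/2}$. The quantity $\operatorname{Tr}(R_{\mathcal U}-R_A)=\operatorname{Tr}(SX)$ is a sum of $O(K)$ terms $\langle\mathcal U^*e_\mu,Xe_\mu\rangle$, with weights at most one. We simplify it in three steps.

- Replacing $X$ by $X_0$ costs $O(K^2N^{-\gamma/2})$.
- The terms with $|\mu|$ near $N/2$ then sum to $O(K^2N^{\gamma/10-1/4})$, because $\|e_\mu\|_-\le CN^{-1/4}$.
- In the other terms, replacing $\mathcal U^*$ by $\mathcal D^*$ costs $O(K^2N^{\gamma/10-\gamma})$, by the adjoint of lemma 2(c).

What remains is $\operatorname{Tr}(\mathcal SX_0)$. Thus

$$\operatorname{Tr}(R_{\mathcal U}-R_A)=\operatorname{Tr}(R_{\mathcal D}-R_{\mathcal A})+O(N^{-\gamma/3}).\tag{11}$$

Multiply (11) by $\lambda$. The left side becomes $Z(z)-\sum_{t\ge1}2^{t/2}\operatorname{Tr}(A^t)z^t$.

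The main term on the right becomes the continuation of $\sum_{t\ge1}2^{t/2}\operatorname{Tr}(\mathcal D^t-\mathcal A^t)z^t$. Subtract $Z_{\mathcal D}$ from it. The remaining coefficients are $O(K)$ for $t\le4$, by the rank of $\mathcal S$. For $t\ge5$ they are $O(2^{t/2}4^{-t})$, by lemma 2 and Lidskii's theorem. This remainder goes into $E$.

Finally put $\Xi(z^T)=\sum_{T\mid t}(2^{t/2}\operatorname{Tr}A^t-a_t)z^t$. For the other $t\le n^2$ use (7), and include $a_t2^{-t}z^t/(1-2^{-t})$ in $E$; note that $|a_t|\le2t$. The terms with $t>n^2$ sum to $O(N^{-1})$, by (6) and $|\operatorname{Tr}A^t|\le N\|A^t\|_{\infty\to\infty}$. ∎

### 4.4 The leading resonance

*Proof of theorem 1.* Since $F$ has no zeros in $\Omega$, we obtain the upper bound in (5) and the location of the outlying resonances. Integrate (10), divided by $z$, on a circle of radius $N^{-c_0}$ around a pole of $Z_{\mathcal D}$ inside the unit disc. The number of enclosed zeros of $F$ differs from the multiplicity of the eigenvalue by $o(1)$, so the two are equal. This also proves (5) when $r_{\mathcal D}>2^{-1/2}$.

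Suppose now that $r_{\mathcal D}\le2^{-1/2}$. Let $\xi_1,\dots,\xi_k$ be the eigenvalues of $\sqrt2\,\mathcal D$ on the unit circle, possibly none. Taking Taylor coefficients of (10) on $|z|=1-C_0/n$ gives, for $T\nmid t$,

$$b_t=a_t+\sum_{i\le k}\xi_i^t+O\big(Ke^{-ct}+N^{-\gamma/3}e^{2C_0t/n}\big).\tag{12}$$

The error is $o(1)$ for $t\simeq c'n^2$, if $c'>0$ is small.

Fix $j\ge1$ with $T_j>k$, and take $t=T_j(2m+1)$. Only the cycles $\mathcal O_1,\dots,\mathcal O_j$ contribute, so the main term of (12) is an exponential sum in $m$ with at most $j+k$ frequencies.

The coefficient of the frequency $\omega_j^2$ does not vanish. Indeed, roots of unity of odd order that have the same square are equal, so the cycles contribute $\omega_j$ times an integer at least $T_j$. The $\xi_i$ contribute at most $k$ in modulus.

Only finitely many such sums occur as $N$ varies. By the invertibility of Vandermonde matrices, the sum has modulus at least $c$ for one of any $j+k$ consecutive values of $m$. Thus $|b_t|\ge c$ for some $t\simeq c'n^2$, and (9) gives $\sqrt2|\lambda_0|\ge1-C\ln n/n^2$. ∎

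### 4.5 The resonance count

*Proof of the lower bound in theorem 2.* Let $|z_*|=1$ and $C\ln n/n\le\ell\le\frac1{20}$, and write $B_s$ for the disc of radius $s\ell$ about $z_*$. It suffices to find an absolute constant $\eta>0$ such that $F$ has more than $\eta\ell T$ zeros in $B_{10}$. Suppose it has at most that many.

The unknown function $\Xi$ is removed by a rotation. Put $\rho=e^{2\pi i/T}$ and

$$\Psi=Z-Z_{\rm cyc}-Z_{\mathcal D}-E,\qquad Q(z)=\Psi(z)-\Psi(\rho z).$$

By (10), $Q(z)=O(N^{-\gamma/3})$ when $z$ and $\rho z$ are in $\Omega$. We show that this is incompatible with the poles of $Z_{\rm cyc}$.

Let $g_j(z)=1-\omega_jz^{T_j}$, and call the roots of $g_{\nu-1}$ the *top roots*. If $z_0$ is a top root, then $(\rho z_0)^{T/2}=-\bar\omega_{\nu-1}$ has even order. Every root $v$ of a $g_j$ with $j<\nu$ has $v^{T/2}$ of odd order. Therefore

$$g_j(\rho z_0)\ne0\quad\text{for all }j<\nu.\tag{13}$$

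*Choice of a top root.* Fix an integer $r\ge1$. Consider the zeros of $F$, the poles of $Z_{\mathcal D}$ and the roots of the $g_j$ with $j<\nu-r$, together with the images of all these points under $\rho^{-1}$. Let $Y(z)=\prod(z-v)/\ell$, over those of them that lie in $B_8$. Its degree satisfies

$$d\le(2\eta+C2^{-r})\,\ell T+2\nu+O(1),$$

with $C$ absolute. We can choose the absolute constants $\eta$ and $r$, and then the constant in the lower bound for $\ell$, so that $d+1\le\ell T/10$.

The disc $B_1$ contains at least $\ell T/10$ consecutive top roots $z_i$, with $|z_i-z_k|\ge|i-k|/T$. Lagrange's formula for the leading coefficient of $Y$ gives

$$1\le\frac{(2\ell T)^d}{d!}\max_i|Y(z_i)|\le e^{2\ell T}\max_i|Y(z_i)|.$$

Hence some top root $z_0\in B_1$ has $|Y(z_0)|\ge e^{-T}$. In particular, $z_0$ is none of the points listed above. By (13), the residue of $Q$ at $z_0$ has modulus at least one.

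*Clearing the other poles.* Let $Y_1$ be the product of the factors $g_j(z)$ and $g_j(\rho z)$ for $\nu-r\le j<\nu$. We omit a factor $g_j(z)$ with $j<\nu-1$ if it divides $g_{\nu-1}$. Then only $g_{\nu-1}(z)$ vanishes at $z_0$. Every other factor equals $1-\xi$ at $z_0$, where $\xi\ne1$ has order dividing $T(2^{T/2}-1)$, so its modulus is at least $2^{-T}$.

All poles of $Q$ are simple, and therefore $f=QYY_1$ is holomorphic in $B_8$. There is an absolute constant $L$ such that

$$|f(z_0)|\ge L^{-T},\qquad|f|\le n^CKL^T\ \text{ on }B_7.$$

The second bound follows from (8), since each pole in $B_8$ is cancelled by a factor of $YY_1$, and each other term is $O(1/\ell)$.

*Conclusion.* Take a circle about $z_*(1-2\ell)$, with radius between $\ell/2$ and $\ell$, that lies in $\Omega$ together with its rotation by $\rho$. On it, $|f|\le CL^TN^{-\gamma/3}$. The three-circles theorem with radii $\ell/2$, $3\ell$ and $5\ell$ gives

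$$L^{-T}\le|f(z_0)|\le n^CKL^TN^{-\gamma/15}.$$

We have $K=N^\alpha$ and $T\le\alpha n/6$, and neither $L$ nor $\gamma$ depends on $\alpha$. Choosing $\alpha$ small gives a contradiction. ∎

## 5. Discussion

At the Thue–Morse point the leading resonance has no jump in the semiclassical limit. The change of $|\lambda_0|$ across the threshold is at most of order $1/\log N$, the rate proposed in [1]. The transition appears instead in the distribution of the resonances, which fill a whole circle. Their number near it lies between $c\log N$ and $(\log N)^C$. The Weyl exponent is thus zero, although the count is unbounded.

Formula (10) also gives a rigorous form of the step-by-step picture of [1]. It contains $\nu-1=\log_2\log_2N-O(1)$ cycles with their exact action phases, in every critical window. When $r_{\mathcal D}\le2^{-1/2}$, equation (12) shows that they determine the traces with $T\nmid t$, together with $\mathcal D$, up to times of order $(\log N)^2$.

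We have not proved that $r_{\mathcal D}\le2^{-1/2}$. The vanishing of the jump and theorem 2 do not need it. The vanishing of the excess over $2^{-1/2}$ is, by (5), equivalent to it. This inequality does not involve $N$, and the numerical value reported in [1], about $0.61$, satisfies it with a wide margin.

Our constants are asymptotic and are not meant for the sizes reached numerically. We do not show that the rate $1/\log N$ is attained, or that individual multiplets remain isolated in a critical window. The $1/\Delta$ law of [1] and the crossings with $q_c\ne1/2$ are not treated here.

## Appendix A. The operator $\mathcal D$

We prove lemma 2. Write

$$\mathcal A=\sum_{\epsilon}m_\epsilon L_\epsilon1_{I_\epsilon},\qquad L_\epsilon f(q)=2^{-1/2}f\big((q+\epsilon)/2\big).$$

Here $I_0,I_1$ are the two halves of $W_c$, and $m_\epsilon$ is $1-\chi_K$ restricted to the frequencies of sign $(-1)^\epsilon$.

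Split $1_{I_\epsilon}$ into a smooth function supported in the interior of $I_\epsilon$ and an edge part supported within $0.01$ of its ends. Expand $\mathcal A^5$ accordingly. Two kinds of terms have norm $O(K^{-M})$ for all $M$.

- *Terms in which no orbit passes through the supports of the five successive cutoffs.* By summation by parts, the kernel of $m_\epsilon$ is $O(K^{-M})$ at any fixed distance from the diagonal of the circle.
- *Terms with a smooth cutoff $\beta$ at a change of symbol.* The matrix elements of $m_\epsilon L_\epsilon\beta\,m_{1-\epsilon}$ are $O(|2\mu-\mu'|^{-M})$, where $\mu$ and $\mu'$ have opposite signs and moduli at least $K/2$.

Every term is of one of these kinds. A word of length five without $000$ or $111$ has two changes of symbol at most two steps apart. If both carried edge parts, a point within $0.01$ of $\{h_c,\frac12,1-h_c\}$ would return within $0.01$ of this set in one or two steps. This is impossible, since $2h_c\approx0.350$, $4h_c\approx0.700$ and $\sigma\frac12=0$. Hence $\|\mathcal A^5\|=O(K^{-M})$ on $L^2$.

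This estimate holds for every $K\ge1$, and $\mathcal D^5-\mathcal A^5$ has rank $O(K)$. So the singular values of $\mathcal D^5$ decay faster than any power. Using the rank bound again, the trace norm of $\mathcal A^5$ is $O(K^{-M})$.

For $|s|<\frac12$, multiplication by the indicator of an interval and affine changes of variable are bounded on $H^s$ [21, chapter 1]. Thus $\mathcal A$ is bounded on $H^{-3/8}$, uniformly in $K$. By interpolation, $\mathcal A^5$ is also $O(K^{-M})$ on $H^{-1/4}$. A Neumann series completes the proof of (a).

Since $\mathcal D^5$ is compact, $R_{\mathcal D}$ has finitely many poles in $|\lambda|\ge\frac14$, each of finite order. This gives (b) on $L^2$. For $H^{-1/4}$ use $R_{\mathcal D}=R_{\mathcal A}+R_{\mathcal D}\mathcal SR_{\mathcal A}$ with a fixed large $K$, for which $\mathcal S$ maps $H^{-1/4}$ boundedly to $L^2$.

For (c), let $|\mu|\le N^{\kappa/2}$. By (1) and (3), the Fourier coefficients of $\mathcal U^*e_\mu$ and $\mathcal D^*e_\mu$ at $\mu'$ are a geometric sum and an exponential integral. Both are $O(|\mu|/|\mu'|)$. For $|\mu'|\le N^{\kappa/2}$ they differ by $O(N^{-\kappa})$. Therefore

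$$\|(\mathcal U^*-\mathcal D^*)e_\mu\|_2\le C|\mu|N^{-\kappa/4},\qquad\|\mathcal U^*e_\mu\|_+\le C|\mu|.$$

Split $f\in H^{1/4}$ at the frequency $y=N^{\kappa/7}$. Then

$$\|(\mathcal U^*-\mathcal D^*)f\|_2\le C\big(y^{3/2}N^{-\kappa/4}+y^{-1/4}\big)\|f\|_+\le CN^{-\gamma}\|f\|_+.$$

Duality gives the bound for $\mathcal U-\mathcal D$. The bound for $A-\mathcal A=(1-\chi_K)(\mathcal U-\mathcal D)-\chi_K'\mathcal U$ follows, because $\chi'_K$ has norm $O(N^{-1/4})$ from $L^2$ to $H^{-1/4}$.

Finally, shifting $\mu$ by $\pm N/2$ only changes the sign of the exponential in (1). So the estimate of $\|\mathcal U^*e_\mu\|_+$ also holds, with $CK$ on the right, for the frequencies near $\pm N/2$. ∎

## Appendix B. Propagation past the edges

We prove lemma 3. Let $t\le n^2$, and call a quantity *negligible* if it is $O(e^{-N^c})$. Multiplication by $N^C(Cn)^t$ preserves this property.

**The kernel.** On $[0,1]$ put $\varphi(p)=1-\chi(Np/2K)-\chi(N(1-p)/2K)$, and extend it by zero. The Gevrey condition gives

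$$\check\varphi(v):=\int\varphi(p)e^{2\pi ipv}dp=O\big((1+|v|)^{-1}e^{-c\sqrt{K|v|/N}}\big).$$

For a site $y$ of $W$ with symbol $\epsilon$, equation (1) and Poisson summation give

$$A(x,y)=2^{-1/2}e^{i\pi\epsilon x}\sum_{l\in\mathbb Z}(-1)^l\,\check\varphi\Big(\frac{x+(\epsilon+l)N}2-y\Big).$$

In particular $\|A\|_{\infty\to\infty}\le Cn$. For sequences on $\mathbb Z+\frac12$ and functions on $\mathbb R$, define

$$\mathcal I_\varphi\psi(x)=\sum_y\check\varphi(x-y)\psi(y),\qquad\mathcal E_\epsilon\Phi(x)=e^{i\pi\epsilon x}\Phi\Big(\frac{x+\epsilon N}2\Big),\qquad P_\epsilon=2^{-1/2}\mathcal E_\epsilon\mathcal I_\varphi.$$

The window stays away from $0$ and $1$. So $\Pi_WA=\Pi_W(P_0+P_1)\Pi_W$, up to a negligible error.

**Propagation without cutoffs.** The map $\mathcal E_\epsilon$ preserves the maximum norm and sends the frequency $p$ to $(p+\epsilon)/2$. On the samples of a function with spectrum in a compact subset of $(0,1)$, the map $\mathcal I_\varphi$ multiplies the frequency $p$ by $\varphi(p)$. For a word $u=\epsilon_1\dots\epsilon_t$, therefore,

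$$P_{\epsilon_t}\cdots P_{\epsilon_1}=2^{-t/2}\mathcal E_{\epsilon_t}\cdots\mathcal E_{\epsilon_1}\mathcal I_{\varphi_u},\qquad\varphi_u(p)=\prod_{s=0}^{t-1}\varphi(p_s),\tag{14}$$

where $p_0=p$ and $p_s=(p_{s-1}+\epsilon_s)/2$.

If $u$ contains neither $000$ nor $111$, then $p_s\in[\frac18,\frac78]$ for $s\ge3$, and only three factors of $\varphi_u$ matter. Thus $\varphi_u=1$ on $[8K/N,1-8K/N]$, with $\|\varphi_u'\|_{L^1}\le C$ and $\|\varphi_u''\|_{L^1}\le CN/K$. It follows that $\mathcal I_{\varphi_u}$ has norm $O(n)$ in the maximum norm.

**One edge costs a constant.** Let $\Phi$ be bounded with spectrum in $[\frac18,\frac78]$, and let $H$ be a half-line. We claim that

$$\|\mathcal I_{\varphi_u}(1_H\Phi)\|_\infty\le C\|\Phi\|_\infty.\tag{15}$$

Division by $e^{2\pi ip}-1$ on the spectrum gives $\Phi(y)=\Phi_1(y+1)-\Phi_1(y)$, with $\|\Phi_1\|_\infty\le C\|\Phi\|_\infty$. Sum by parts. The boundary term is bounded because $|\check\varphi_u|\le1$. The second derivative of $(e^{2\pi ip}-1)\varphi_u(p)$ is uniformly bounded in $L^1$, since the first factor is $O(K/N)$ where $\varphi_u$ varies. Hence $\check\varphi_u(v+1)-\check\varphi_u(v)=O((1+|v|)^{-2})$, and (15) follows.

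**The norm bound.** Expand $(\Pi_WA)^t\psi(x)$ into words. For each word put $x_t=x$ and $x_{s-1}=(x_s+\epsilon_sN)/2$. A path of sites $y_0,\dots,y_t=x$ contributes negligibly unless every step satisfies $|y_{s-1}-(y_s+\epsilon_sN)/2|\le\delta N/2$. In that case $|y_s-x_s|\le\delta N$ for all $s$.

We may therefore change the cutoff at time $s$ at distances greater than $\delta N$ from $x_s$. It becomes $0$ if $x_s/N$ is more than $\delta$ away from $W$. It becomes $1$ if $x_s/N$ is more than $\delta$ inside $W$. Otherwise it becomes the indicator of a half-line.

Only admissible words remain. At a time with a half-line cutoff, $x_s/N$ lies in the interior of $J_\nu$, by (4). By lemma 1(a), such times are at least $T$ apart.

Cut the word at these times and apply (14) to each piece. The first two pieces cost at most $Cn$ each. Every later piece receives a function with spectrum in $[\frac18,\frac78]$, and costs a constant by (15). A word thus contributes at most $Cn^2C^{t/T}2^{-t/2}\|\psi\|_\infty$.

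Lemma 1(d) and $A^t=A(\Pi_WA)^{t-1}$ now give (6) for $t\le n^2$. Submultiplicativity over blocks of length $\lfloor n^2\rfloor$ gives it for all $t$, after increasing $C_1$ by one.

**The trace.** A diagonal element is negligible unless, in addition, $|x_0-x|\le\delta N$. Let $x_*$ be the fixed point of $x\mapsto x_0$. Then the $x_s/N$ are within $2\delta$ of the periodic orbit of $x_*/N$, which is therefore admissible.

If $T\nmid t$, this orbit is some $\mathcal O_j$ with $j<\nu$, by lemma 1(c). By (4) it lies more than $3\delta$ inside $W$. For its words all cutoffs can be dropped, and the sum over $x$ can be extended to $\mathbb Z+\frac12$.

Put $b=1-2^{-t}$, and let $p_*\in[\frac18,\frac78]$ be the number with periodic binary expansion $\epsilon_t\dots\epsilon_1$. By (14), the diagonal kernel is

$$2^{-t/2}e^{i\Theta}\,e^{2\pi ibp_*(x-x_*)}\,\check\varphi_u\big(-b(x-x_*)\big),$$

where $\Theta=\pi\sum_s\epsilon_sx_s$ is evaluated on the periodic orbit. Poisson summation in $x$ produces multiples of $b^{-1}\varphi_u(p_*-l/b)$, $l\in\mathbb Z$. Only $l=0$ contributes, and $\varphi_u(p_*)=1$. So the word contributes $2^{-t/2}e^{i\Theta}/b$.

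Since $x_s=2x_{s-1}-\epsilon_sN$ and $N$ is even, $e^{i\Theta}=\omega_j^{t/T_j}$. Each $\mathcal O_j$ with $T_j\mid t$ has $T_j$ words, which proves (7). ∎

## Appendix C. The determinant

We prove lemma 4 by writing $\mathcal U$ as a nilpotent matrix plus a matrix of small rank, up to a tiny error.

**An escape function.** For $1\le j\le\nu$, let $X_j$ be the set of points on admissible segments that start in $J_j$. Put $X_0=W^+$, $X_{\nu+1}=\emptyset$ and $Y_j=X_j\setminus X_{j+1}$. The index $j$ does not decrease along an admissible segment. By lemma 1(a,b), each $X_j$ is reached in fewer than $T_j$ steps and is a union of $O(n)$ intervals.

Let $n'=\lceil n\rceil$. Segments of length $i\le n'+1$ that stay in one $Y_j$ have $O(n)$ different words. To see this for $j\ge1$, extend the segment backwards to $J_j$, by fewer than $T_j$ steps, and apply lemma 1(b).

- For $1\le j<\nu$, the word is a factor of a periodic word, apart from its last symbol.
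- For $j=\nu$, it lies in $O(1)$ blocks of length $T$, each with four choices.
- For $j=0$, the segment has length one.

On each cylinder of length $i$, the iterates of $\sigma$ up to order $i-1$ are affine. So the set of points that stay in $Y_j$ for $i$ steps is a union of $O(n^3)$ intervals.

Let $e(q)\ge1$ be the exit time of $q\in Y_j$ from $Y_j$. Define

$$\tau(q)=(\nu-j)(n'+1)+\min(n',e(q)),$$

and $\tau=0$ outside $W^+$. For $q\in W^+$ we have $\tau(\sigma q)<\tau(q)$ unless $e(q)>n'$.

A cylinder of length $n'$ contains at most one site, so only $O(n\nu)$ sites have $e(q)>n'$. The rest of $W^+$ splits into at most $n^C$ intervals $I$. Each lies in one half of $[0,1)$, and on it $\tau$ is constant and $\tau\circ\sigma<\tau$.

**The decomposition.** Let $\mathcal N$ retain the entries $\mathcal U(x,y)$ with $\tau(x/N)<\tau(y/N)$. It is nilpotent of order at most $n^2$ and has norm at most $N$. On a fixed disc, therefore,

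$$\det(1-\sqrt2z\mathcal N)=1,\qquad\|(1-\sqrt2z\mathcal N)^{-1}\|\le e^{Cn^3}.$$

Apart from the exceptional columns, $\mathcal U-\mathcal N$ consists of blocks with columns in an interval $I$ and rows outside $\sigma I$. For these rows, the kernel (2) is a meromorphic function of $y$ whose poles are real and lie outside $NI$.

Remove $O(1)$ sites at the ends of $NI$. Cover the others by $O(n)$ intervals $I'$, each of length at least one and at distance at least $|I'|$ from the ends. The kernel is bounded on the complex disc of radius $|I'|$ about the centre of $I'$. Its Taylor polynomial with $\lceil n^4\rceil$ terms therefore approximates it on $I'$ to $O(2^{-n^4})$, by a matrix of rank at most $\lceil n^4\rceil$.

It follows that

$$\mathcal U=\mathcal N+V+V',\qquad\operatorname{rank}V\le n^C,\quad\|V\|\le3N,\quad\|V'\|\le CN2^{-n^4}.$$

Then $F(z)=\det(1-G)$, with $G=\sqrt2z(1-\sqrt2z\mathcal N)^{-1}(V+V')$. At most $n^C$ singular values of $G$ exceed $1/N$, and none exceeds $e^{Cn^3}$. Weyl's inequality $|\det(1-G)|\le\prod_i(1+s_i(G))$ gives $\ln|F(z)|\le n^C$. ∎

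## References

[1] Ermann L 2026 The Thue–Morse route to chaos in the open quantum baker map, arXiv:2611.28242

[2] Ermann L 2026 Fractal period locking and action-quantized resonances in the open quantum baker map, arXiv:2610.23573

[3] Ermann L and Carlo G G 2026 How a quantum repeller is built, arXiv:2612.15327

[4] Nonnenmacher S and Zworski M 2009 *Acta Math.* **203** 149

[5] Nonnenmacher S, Sjöstrand J and Zworski M 2014 *Ann. Math.* **179** 179

[6] Gérard C and Sjöstrand J 1987 *Commun. Math. Phys.* **108** 391

[7] Dyatlov S and Jin L 2017 *Commun. Math. Phys.* **354** 269

[8] Cunningham T 2026 Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps, arXiv:2602.20392

[9] Nonnenmacher S and Zworski M 2007 *Commun. Math. Phys.* **269** 311

[10] Życzkowski K and Bollt E M 1999 *Physica D* **132** 392

[11] Allouche J-P, Clarke M and Sidorov N 2009 *Ergod. Theory Dyn. Syst.* **29** 1055

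[12] Glendinning P and Sidorov N 2015 *Ergod. Theory Dyn. Syst.* **35** 1208

[13] Saraceno M and Voros A 1994 *Physica D* **79** 206

[14] Toscano F, Vallejos R O and Saraceno M 1997 *Nonlinearity* **10** 965

[15] Greengard L and Rokhlin V 1987 *J. Comput. Phys.* **73** 325

[16] Sjöstrand J and Zworski M 1993 *Commun. Partial Differ. Equ.* **18** 847

[17] Jentzsch R 1918 *Acta Math.* **41** 219

[18] Moore C and Lakdawala P 1998 Queues, stacks, and transcendentality at the transition to chaos, arXiv:chao-dyn/9812016

[19] Balazs N L and Voros A 1989 *Ann. Phys.* **190** 1; Saraceno M 1990 *Ann. Phys.* **199** 37

[20] Titchmarsh E C 1986 *The Theory of the Riemann Zeta-Function* 2nd edn (Oxford: Clarendon)

[21] Lions J-L and Magenes E 1972 *Non-Homogeneous Boundary Value Problems and Applications* vol 1 (Berlin: Springer)
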